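\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Sums of transcendental dilates by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Conlon and Lim that
$|A+\lambda\cdot A|\geq e^{c\sqrt{\log |A|}}|A|$
whenever $A\subset\RR$ is finite and $\lambda\in\RR$ is transcendental. The proof counts the pairs of elements with disjoint supports in a down-set and shows that one may take $c=1/3$.
\end{abstract}

\section{Introduction}

Given a finite non-empty set $A\subset\RR$ and a real number $\lambda$, consider the sum of dilates
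\[A+\lambda\cdot A=\{a+\lambda a' : a,a'\in A\}.\]
How small this set can be in comparison with $A$ depends on the arithmetic nature of $\lambda$.

For algebraic $\lambda$, the minimum grows linearly with $|A|$. The leading coefficient was found by Bukh~\cite{B08} for rational numbers, by Krachun and Petrov~\cite{KPint} for algebraic integers and by Conlon and Lim~\cite{CLalg} in general.

Konyagin and \L aba~\cite{KL06} discovered that the growth is superlinear when $\lambda$ is transcendental. Stronger lower bounds were then derived from quantitative forms of Freiman's theorem by Sanders~\cite{S08,S12} and Schoen~\cite{Sch11}, before Conlon and Lim~\cite{CL23} found the correct shape of the bound. The purpose of this note is to give a simpler proof of their theorem, which we state with an explicit constant.

\begin{thm}\label{thm:mainintro}
If $\lambda\in\RR$ is transcendental, then every finite non-empty set $A\subset\RR$ satisfies
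\[|A+\lambda\cdot A|\geq e^{\frac13\sqrt{\log |A|}}|A|.\]
\end{thm}

Only the constant in the exponent can be improved, as an example from~\cite{KL06} shows. Let $A$ consist of the numbers $\sum_{i=0}^{m-1}a_i\lambda^i$ with integer coefficients $0\leq a_i<2^m$. Then $|A|=2^{m^2}$, while $|A+\lambda\cdot A|\leq 2^{(m+1)^2}=2^{2\sqrt{\log_2|A|}+1}|A|$.

Like the proof in~\cite{CL23}, ours starts by compressing $A$ to a down-set. From there, Conlon and Lim bound the dimension of this set by means of Ruzsa's estimate for sumsets in $\RR^d$, control a fourfold sumset with the Pl\"unnecke--Ruzsa inequality, bound each coordinate projection in terms of its longest run of consecutive coordinates and sum these bounds in a discrete Brunn--Minkowski inequality. We replace these four steps with a double count of the pairs of elements with disjoint supports. Its only tools are the AM--GM inequality and the basic properties of entropy, and the dimension of the set plays no role.

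\section{Proof of Theorem~\ref{thm:mainintro}}

Let $\NN=\{0,1,2,\dots\}$ and let $\NN[t]$ be the set of polynomials $x=\sum_i x_it^i$ with coefficients in $\NN$. The \emph{support} of $x$ is $\supp(x)=\{i : x_i\neq 0\}$. A \emph{down-set} is a finite non-empty set $A\subset\NN[t]$ which contains, along with each of its elements $x$, every $y\in\NN[t]$ with $y_i\leq x_i$ for all $i$.

We first reduce the problem to down-sets. This step is not new, and we prove it only to keep the note self-contained. The passage to polynomials is due to Krachun and Petrov~\cite{KP23}, while the compression argument, a standard technique for sumsets (see~\cite{GT06}), was adapted to this problem by Conlon and Lim~\cite{CL23}.

\begin{lem}\label{lem:down}
If $A\subset\RR$ is finite and non-empty and $\lambda\in\RR$ is transcendental, then there is a down-set $B\subset\NN[t]$ with
\begin{equation}\label{eq:model}
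|B|=|A|\qquad\text{and}\qquad |B+tB|\leq|A+\lambda\cdot A|.
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be the span of $A$ over the field $\QQ(\lambda)$. As this field is infinite, the dual of $W$ is not a finite union of proper subspaces, so some $\QQ(\lambda)$-linear map $f:W\to\QQ(\lambda)$ is injective on $A$. By linearity, $f(A)+\lambda\cdot f(A)=f(A+\lambda\cdot A)$. Identify $\QQ(\lambda)$ with $\QQ(t)$, multiply $f(A)$ by a common denominator and translate it by a polynomial with large integer coefficients. This gives a set $B\subset\NN[t]$ satisfying~\eqref{eq:model}. Among all such sets, choose one whose \emph{weight} $\sum_{x\in B}\sum_i x_i$ is least. We show that it is a down-set.

An \emph{$i$-line} is a set of the form $\{x,x+t^i,x+2t^i,\dots\}$ with $x\in\NN[t]$ and $x_i=0$. For finite $U\subset\NN[t]$, form $C_i(U)$ by replacing the intersection of $U$ with each $i$-line by the initial segment of that line of the same size. If $U$ has $p\geq1$ points on the $i$-line $\ell$ and $U'$ has $p'\geq1$ points on the $i$-line $\ell'$, then $U+U'$ has at least $p+p'-1$ points on $\ell+\ell'$, whereas the two initial segments sum to exactly the first $p+p'-1$ points of $\ell+\ell'$. Hence $C_i(U)+C_i(U')\subseteq C_i(U+U')$, and so
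\begin{equation}\label{eq:comp}
|C_i(U)+C_i(U')|\leq|U+U'|.
\end{equation}

Take $d$ larger than the degree of every element of $B$ and put $C=C_0\circ C_1\circ\dots\circ C_d$. Since $C_{i+1}(tU)=tC_i(U)$, $C_0(tU)=tU$ and $C_d(B)=B$, we have $C(tB)=tC(B)$. By~\eqref{eq:comp}, the set $C(B)$ therefore also satisfies~\eqref{eq:model}. But each $C_i$ strictly lowers the weight of any set that it changes, so, by minimality, each of $C_d,\dots,C_0$ in turn fixes $B$. Thus $B$ is a down-set.
\end{proof}

For down-sets, we will prove the following inequality.

\begin{thm}\label{thm:main}
If $A$ is a down-set with $|A|=n$ and $|A+tA|\leq Kn$, then
\[n\leq K^{2+2\log_2K}.\]
\end{thm}

This needs one lemma, which says that requiring coefficients to vanish costs at most a factor of $K$ for each of them. The injection in its proof is a special case of the one behind the projection bound in~\cite{CL23}, and the entropy calculation is an instance of the usual proof of Shearer's inequality~\cite{CGFS86}. We write $H$ for Shannon entropy. We use the chain rule, the fact that conditioning does not increase entropy and the fact that a random variable with at most $m$ values has entropy at most $\log m$.

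\begin{lem}\label{lem:vanish}
Let $A$ be a down-set with $|A|=n$ and $|A+tA|\leq Kn$. For every finite $S\subset\NN$, at least $n/K^{|S|}$ elements of $A$ have support disjoint from $S$.
\end{lem}

\begin{proof}
Let $X$ be a uniformly random element of $A$. Write $X_{\leq i}=\sum_{j\leq i}X_jt^j$ and define $X_{<i}$ and $X_{\geq i}$ similarly. All of these lie in $A$, since $A$ is a down-set. If $y$ is a possible value of $X_{\leq i}$ and $z$ is a possible value of $X_{\geq i}$, then both can be read off from the coefficients of $y+tz\in A+tA$. There are therefore at most $Kn$ such pairs $(y,z)$, so
\[H(X_{\leq i})+H(X_{\geq i})\leq\log(Kn).\]
Subtracting the inequality $H(X_{<i})+H(X_{\geq i})\geq H(X)=\log n$ gives $H(X_i\mid X_{<i})\leq\log K$.

Now reveal $X$ by first revealing $Y=\sum_{j\notin S}X_jt^j$ and then the coefficients indexed by $S$ in increasing order. When $X_i$ is revealed, $X_{<i}$ is already known, so
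\[\log n=H(X)\leq H(Y)+\sum_{i\in S}H(X_i\mid X_{<i})\leq H(Y)+|S|\log K.\]
Hence $Y$ takes at least $n/K^{|S|}$ values, each an element of $A$ with support disjoint from $S$.
\end{proof}

We can now carry out the double count. The pairs being counted parametrise the difference set $A-A$, a fact familiar from work on simplices~\cite{HRY99} and anti-blocking bodies~\cite{ASS23}, and the upper bound on their number is a case of Ruzsa's triangle inequality~\cite{R96}, proved in the usual way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[P=\{(y,z)\in A\times A : \supp(y)\cap\supp(z)=\emptyset\}.\]
A pair $(y,z)\in P$ is determined by $y-z$, whose positive coefficients give $y$ and whose negative coefficients give $z$. It follows that $(y,z,w)\mapsto(y+tw,z+tw)$ is an injection from $P\times A$ to $(A+tA)\times(A+tA)$, so
\[|P|\leq K^2n.\]

We bound $|P|$ from below in two ways. Let $s$ be the average of $|\supp(x)|$ over $x\in A$. First, since $A$ is a down-set, sharing out the non-zero terms of any $x\in A$ between $y$ and $z$ gives $2^{|\supp(x)|}$ pairs $(y,z)\in P$ with $y+z=x$. By the AM--GM inequality,
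\[K^2n\geq|P|\geq\sum_{x\in A}2^{|\supp(x)|}\geq 2^sn,\]
so $s\leq2\log_2K$. Second, by Lemma~\ref{lem:vanish}, each $y\in A$ is the first entry of at least $n/K^{|\supp(y)|}$ pairs in $P$. By the AM--GM inequality again,
\[K^2n\geq|P|\geq\sum_{y\in A}\frac{n}{K^{|\supp(y)|}}\geq\frac{n^2}{K^s}.\]
As $K\geq1$, we conclude that $n\leq K^{2+s}\leq K^{2+2\log_2K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainintro}]
Let $n=|A|$ and $K=|A+\lambda\cdot A|/n$. The case $n=1$ is trivial. If $n\geq2$, then $K\geq(2n-1)/n\geq3/2$, so $\log_2K\geq1/2$. Lemma~\ref{lem:down} and Theorem~\ref{thm:main} now give
\[\log n\leq(2+2\log_2K)\log K\leq\frac{6}{\log2}(\log K)^2\leq9(\log K)^2,\]
that is, $K\geq e^{\frac13\sqrt{\log n}}$.
\end{proof}

We close with two remarks. Solving the inequality of Theorem~\ref{thm:main} for $K$ gives
\[|A+\lambda\cdot A|\geq 2^{\sqrt{(\log_2|A|)/2}-1/2}|A|,\]
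where the exponent is asymptotically within a factor of $2\sqrt2$ of that in the Konyagin--\L aba example. Moreover, Lemma~\ref{lem:down} uses nothing about $\RR$ beyond its being a vector space over $\QQ(\lambda)$, so we also recover the version of the theorem for complex $A$ and $\lambda$ noted in~\cite{CL23}.

\end{document}
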